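\documentclass[12pt,aps,prd,preprint,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{One-loop effective potential of the metric-affine bumblebee model with scalar matter to all orders in the non-minimal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop effective potential of the metric-affine bumblebee model coupled to any number of scalars, in the weak gravity limit. The result is exact in the non-minimal coupling $\xi$, holds for arbitrary classical potentials, and includes the vector loop, the scalar loop and their mixing. It is a single finite integral plus an algebraic ultraviolet pole. For analytic potentials, this pole has a square-root branch point at every isolated Lorentz-violating vacuum value of $B^2$, so no smooth counterterm removes it. For the Mexican hat potential, the one-loop potential of the scalar starts with $\sqrt{\xi}\,|\Phi|$ if the vector field is held fixed, and with $\xi^2\Phi^2$ if it follows its classical equation. We also find the leading curvature correction on backgrounds with a covariantly constant bumblebee field.
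\end{abstract}

\pacs{11.30.Cp}

\maketitle

\section{Introduction}\label{intro}

Spontaneous breaking is the standard way to reconcile Lorentz violation with a dynamical geometry \cite{KS,Kos}. Its simplest realization is the bumblebee model, in which a vector field $B_\mu$ has a potential that is stationary away from the origin. The vacuum of such a theory is selected by the potential, so the first quantum question about it concerns the effective potential \cite{CW}.

In the metric-affine version of the model \cite{PJ1}, the vector couples with strength $\xi$ to the Ricci tensor of an independent connection. Eliminating the connection turns this coupling into non-polynomial interactions of $B_\mu$ with itself and with matter. Their one-loop effects were studied for spinors in \cite{PJ2,PJ3}, where the fermionic operator was obtained to all orders in $\xi$, and for an Abelian gauge field in \cite{Lehum}.

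Scalar matter was treated by Nascimento, Olmo, Petrov and Porf\'{\i}rio \cite{NOPP}, whose work is the closest to ours. They computed two effective potentials from the Lagrangian truncated at first order in $\xi$. The potential of the vector field was obtained from the scalar loop alone. The potential of the scalar field was estimated from the vector loop alone, for a timelike background, with the numerical coefficients in one of the integrals replaced by unity. That estimate is singular at $\xi\to0$. The vector loop contribution to the vector potential, the higher orders in $\xi$ and curved backgrounds were left open, and the mixing of vector and scalar fluctuations was not included.

Several related results are known for other vector theories. Radiative corrections in the minimal bumblebee model were considered in \cite{AK,Maluf}. A leading-logarithm potential was obtained in \cite{Complex} for a model with an additional longitudinal kinetic term. The classical instabilities of the model \cite{Bluhm,Carroll} have recently led to the proposal of a cubic potential \cite{Zhu,Bailey}. For a free Proca field with a constant anisotropic mass tensor, Toms \cite{Toms} evaluated the one-loop action in special cases and showed that it is not renormalizable by the usual counterterms. The divergences for a general positive mass tensor were derived in \cite{RS}, see also \cite{BNS}. Our vector determinant is of this known type when the mixing is switched off. The potential of two mixed scalars with different propagation speeds, a problem similar to the one we meet below, was studied in \cite{Ageev}.

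In this paper we find the joint one-loop potential of the vector field and $N$ scalars without expanding in $\xi$ or in the fields. The main results are the potential (\ref{main}) and its divergence (\ref{Omega}). They contain the exact versions of both potentials of \cite{NOPP}. We confirm the first one at order $\xi$ and complete it by the vector loop, which is already nonzero at $\xi=0$. The second one changes qualitatively. We also show that the one-loop potential has no Taylor expansion about a Lorentz-violating (LV) vacuum.

The plan of the paper is the following. Section \ref{model} presents the exact Einstein frame Lagrangian. In section \ref{weak} we find the determinant of its fluctuations. In section \ref{potential} we calculate the effective potential and apply it to the vector and scalar fields. Section \ref{curved} deals with the curvature correction, and section \ref{con} contains our conclusions.

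\section{The metric-affine bumblebee gravity with scalar matter}\label{model}

We use the signature $(+,-,-,-)$ and consider the model of \cite{PJ1} with $N$ real scalars $\Phi_i$,
\begin{eqnarray}
S&=&\int d^4x\sqrt{-g}\Big[\frac{1}{2\kappa^2}\big(g^{\mu\nu}+\xi B^\mu B^\nu\big)R_{\mu\nu}(\Gamma)-\frac14B_{\mu\nu}B^{\mu\nu}-V(X)\nonumber\\
&&\qquad\qquad+\frac12g^{\mu\nu}\partial_\mu\Phi_i\partial_\nu\Phi_i-U(\Phi)\Big].\label{action}
\end{eqnarray}
Here $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, $X=g^{\mu\nu}B_\mu B_\nu$, and indices are raised with $g^{\mu\nu}$. The potentials $V$ and $U$ are arbitrary smooth functions. Our main example is the case considered in \cite{NOPP},
\begin{equation}
N=1,\qquad V=\frac{\lambda}{4}(X-X_0)^2,\qquad U=\frac12m^2\Phi^2,\label{hat}
\end{equation}
with $\lambda>0$. The vacuum is timelike for $X_0=b^2$ and spacelike for $X_0=-b^2$.

It was shown in \cite{PJ1,PJ3} that the equation for $\Gamma$ is solved, up to a projective transformation, by the Levi-Civita connection of the metric
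\begin{equation}
h^{\mu\nu}=\frac1s\big(g^{\mu\nu}+\xi B^\mu B^\nu\big),\qquad s=\sqrt{1+\xi X}.\label{h}
\end{equation}
The first term of (\ref{action}) then becomes the Einstein-Hilbert action for $h_{\mu\nu}$. The independent fields in this Einstein frame are $h_{\mu\nu}$, $B_\mu$ and $\Phi_i$.

The relation (\ref{h}) can be inverted exactly. Contracting it with $B_\nu$ gives $h^{\mu\nu}B_\nu=s\,g^{\mu\nu}B_\nu$, so that
\begin{equation}
Y\equiv h^{\mu\nu}B_\mu B_\nu=sX,\qquad \xi Y=s^3-s,\qquad \frac{dY}{dX}=\frac{3s^2-1}{2s}.\label{Y}
\end{equation}
We work on the branch $3s^2>1$, which contains $B_\mu=0$. There $s$ and $X$ are analytic functions of $Y$. For non-null $B_\mu$, let $h^{\mu\nu}=h_\perp^{\mu\nu}+h_\parallel^{\mu\nu}$ be the decomposition into the parts orthogonal and parallel to $B_\mu$. Eqs.~(\ref{h}) and (\ref{Y}) give
\begin{equation}
g^{\mu\nu}=s\,h_\perp^{\mu\nu}+\frac1s\,h_\parallel^{\mu\nu},\qquad \sqrt{-g}=\frac{\sqrt{-h}}{s}.\label{g}
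\end{equation}
The non-gravitational part of the action is therefore $\int d^4x\sqrt{-h}\,{\cal L}$, with
\begin{equation}
{\cal L}=\frac1s\Big[-\frac14g^{\mu\alpha}g^{\nu\beta}B_{\mu\nu}B_{\alpha\beta}+\frac12g^{\mu\nu}\partial_\mu\Phi_i\partial_\nu\Phi_i\Big]-W,\qquad W(Y,\Phi)=\frac{V+U}{s}.\label{L}
\end{equation}
The function $W$ is the classical potential in the Einstein frame.

\section{The weak field limit}\label{weak}

As in \cite{PJ2,PJ3,NOPP}, we set $h_{\mu\nu}=\eta_{\mu\nu}$ and do not quantize this field. This is the limit $\kappa\to0$ at fixed $\xi$, and it does not require $\xi X$ to be small. The Lagrangian of \cite{NOPP} is the expansion of (\ref{L}) to first order in $\xi$.\footnote{The only difference is the sign of the term $\xi\lambda(B^2)^3$, which is discarded there.}

Let us shift $B_\mu\to B_\mu+A_\mu$ and $\Phi_i\to\Phi_i+\varphi_i$, where the background is constant and $X\neq0$. The kinetic terms in (\ref{L}) are already quadratic in the fluctuations, so $g^{\mu\nu}$ and $s$ take their background values in them. We put $\sigma=-{\rm sign}\,X$ and split $A_\mu$ into the component $A_n=g^{\mu\nu}B_\mu A_\nu/\sqrt{|X|}$ and the orthogonal part $A_\perp$. By (\ref{g}), the change of $Y$ is
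\begin{equation}
\delta Y=2s\sqrt{|X|}\,A_n+\frac1sA_\perp^2-\sigma sA_n^2 .
\end{equation}
Here and below, contractions are made with the constant background metric $g^{\mu\nu}$. Expanding $W$ to second order, we obtain
\begin{equation}
{\cal L}_2=\frac1s\Big[-\frac14A_{\mu\nu}A^{\mu\nu}+\frac12(\partial\varphi_i)^2+\frac a2A_\perp^2-\frac{\sigma c}{2}A_n^2-A_nv_i\varphi_i-\frac12M_{ij}\varphi_i\varphi_j\Big],\label{L2}
\end{equation}
where $A_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and
\begin{eqnarray}
a&=&-2\frac{\partial W}{\partial Y}=\frac{1}{3s^2-1}\Big[\frac{2\xi(V+U)}{s^2}-4V'\Big],\qquad c=s^2\Big(a+2Y\frac{\partial a}{\partial Y}\Big),\nonumber\\
v_i&=&2s^2\sqrt{|X|}\,\frac{\partial^2W}{\partial Y\partial\Phi_i}=-\frac{2\xi\sqrt{|X|}}{3s^2-1}\,U_i,\qquad M_{ij}=U_{ij}.\label{masses}
\end{eqnarray}
Subscripts on $U$ denote derivatives. The parameters $a$ and $c$ are the squared masses of the vector across and along the background, and $v_i$ describes the mixing. All the dependence on $\xi$ is contained in these quantities and in $s$.

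We now pass to coordinates in which $g_{\mu\nu}$ has the Minkowski form and perform the Wick rotation. For a timelike background $A_n$ is the time component and acquires a factor $i$. Both cases are covered by the definition
\begin{equation}
w_i=\sqrt{\sigma}\,v_i,\qquad w_iw_j=-\frac{4\xi^2X}{(3s^2-1)^2}\,U_iU_j .
\end{equation}
Only the real matrix $ww^T$ will enter the results.

Let $q$ be the component of the Euclidean momentum along the background and $p$ the length of its orthogonal part, so that $k^2=p^2+q^2$. In $d$ dimensions, $d-2$ polarizations are orthogonal to both the background and the momentum. Each of them has the kernel $k^2+a$. The remaining fields are $A_n$, the component of $A_\perp$ along the momentum, and the scalars. Their kernel is
\begin{equation}
K=\begin{pmatrix}p^2+c&-pq&w^T\\-pq&q^2+a&0\\w&0&k^2+M\end{pmatrix}.\label{K}
\end{equation}
Taking the Schur complement of the upper $2\times2$ block, we find
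\begin{eqnarray}
D&\equiv&\det K=Q\,\det\Big(k^2+M-\theta\,\frac{ww^T}{c}\Big),\label{D}\\
Q&=&ap^2+c(q^2+a),\qquad \theta=\frac{c(q^2+a)}{Q}.\nonumber
\end{eqnarray}
The terms $p^2q^2$ cancel in $Q$ because the Maxwell operator is transverse. Thus the vector field has three modes for any $\xi$.

Unless stated otherwise, we consider the domain
\begin{equation}
a>0,\qquad c>0,\qquad M>0,\qquad \bar M\equiv M-\frac{ww^T}{c}>0.\label{domain}
\end{equation}
There $0<\theta\le1$, and the matrix in (\ref{D}) equals $k^2+(1-\theta)M+\theta\bar M$. Hence $D>0$ for all Euclidean momenta.

To justify the Wick rotation we must also check that the frequencies are real. For spacelike and timelike backgrounds, respectively, Eq.~(\ref{D}) can be written as $D=a\det(p^2+H_s)$ and $D=c\det(q^2+H_t)$, where
\begin{equation}
H_s=\begin{pmatrix}c\,(1+q^2/a)&\ v^T\sqrt{1+q^2/a}\\ v\sqrt{1+q^2/a}&q^2+M\end{pmatrix},\qquad
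H_t=\begin{pmatrix}a\,(1+p^2/c)&\ v^Tp\sqrt a/c\\ v\,p\sqrt a/c&p^2+\bar M\end{pmatrix}.
\end{equation}
These matrices are real and symmetric and depend only on the spatial momentum. Their first entries are positive. The corresponding Schur complements, $q^2+\bar M$ and $p^2+M+vv^T/(p^2+c)$, are positive as well. So all squared frequencies are positive in (\ref{domain}), and the Euclidean determinant gives the sum of the zero-point energies. The signs of $a$ and $c$ matter even without mixing: for $a<0$ there are tachyons, and for $a>0>c$ there is a gradient instability.

\section{Effective potential}\label{potential}

\subsection{The general expression}

The one-loop potential per unit Einstein frame volume is
\begin{equation}
V^{(1)}=\frac{\mu^{4-d}}{2s}\int\frac{d^dk}{(2\pi)^d}\Big[(d-2)\ln(k^2+a)+\ln D\Big],\label{V1}
\end{equation}
where the factor $1/s$ is $\sqrt{-g}$. We take $d=4-2\epsilon$, with the additional dimensions orthogonal to the background, and keep the parameters (\ref{masses}) at their four-dimensional values. Momentum-independent factors in the determinant then drop out. The scale $\mu$ is measured with the metric $g_{\mu\nu}$ to which matter couples. To measure it with $\eta_{\mu\nu}$ instead, one replaces $\mu^2\to s\mu^2$, as follows from (\ref{g}).

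In general $D$ does not split into factors quadratic in the momentum. It does so, however, along every ray in momentum space. Setting $q^2=uk^2$ and $p^2=(1-u)k^2$, we have
\begin{equation}
D=E(u)\prod_{j=0}^N\big[k^2+z_j(u)\big],\qquad E(u)=a(1-u)+cu.\label{roots}
\end{equation}
This defines the direction-dependent squared masses $z_j(u)$. For $N=1$ they are the roots of
\begin{equation}
Ez^2-(EM+ac-uw^2)\,z+ac\bar M=0.
\end{equation}
Since $D>0$ for $k^2\ge0$, the $z_j$ are either positive or form complex conjugate pairs. We can therefore use principal branches and carry out the radial integration as for a free massive field:
\begin{equation}
V^{(1)}=-\frac{\mu^{4-d}\,\Gamma(-d/2)}{2(4\pi)^{d/2}\,s}\Big[(d-2)a^{d/2}+\Big\langle\sum_jz_j^{d/2}\Big\rangle_d\Big].\label{Vd}
\end{equation}
The brackets denote the average over directions,
\begin{equation}
\langle f\rangle_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma(\frac{d-1}{2})}\int_0^1du\,u^{-1/2}(1-u)^{(d-3)/2}f(u).\label{avg}
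\end{equation}

To expand (\ref{Vd}) we use
\begin{equation}
-\frac{\mu^{4-d}\,\Gamma(-d/2)}{2(4\pi)^{d/2}}\,z^{d/2}=\frac{1}{64\pi^2}\Big[-\frac{z^2}{\bar\epsilon}+F(z)\Big]+O(\epsilon),\qquad F(z)=z^2\Big(\ln\frac{z}{\mu^2}-\frac32\Big),
\end{equation}
with $1/\bar\epsilon=1/\epsilon-\gamma_E+\ln4\pi$. The measure (\ref{avg}) also depends on $\epsilon$. Since $\langle\ln(1-u)\rangle_4=\psi(3/2)-\psi(2)=1-\ln4$, we have
\begin{equation}
\langle f\rangle_{4-2\epsilon}=\langle f\rangle_4-\epsilon\,\big\langle f\,[\ln(4-4u)-1]\big\rangle_4+O(\epsilon^2).
\end{equation}
Collecting the terms, we obtain
\begin{equation}
V^{(1)}=-\frac{\Omega}{64\pi^2s\,\bar\epsilon}+V^{(1)}_{\rm ren},\qquad \Omega=2a^2+\Big\langle\sum_jz_j^2\Big\rangle_4,
\end{equation}
where the minimally subtracted potential is
\begin{equation}
V^{(1)}_{\rm ren}=\frac{1}{64\pi^2s}\Bigg\{2a^2\Big(\ln\frac{a}{\mu^2}-\frac12\Big)+\frac2\pi\int_0^1\!du\sqrt{\frac{1-u}{u}}\,\sum_{j=0}^Nz_j^2\Big[\ln\frac{4(1-u)z_j}{\mu^2}-\frac52\Big]\Bigg\}.\label{main}
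\end{equation}
This expression holds throughout the domain (\ref{domain}), for timelike and spacelike backgrounds and to all orders in $\xi$.

The coefficient $\Omega$ can be found without solving for the $z_j$. At large $k^2$ and fixed $u$,
\begin{equation}
Q=Ek^2+ac,\qquad \theta=\frac{cu}{E}+\frac{a^2c(1-u)}{E^2k^2}+O(k^{-4}).
\end{equation}
Comparing the terms of order $k^{-2}$ and $k^{-4}$ in the logarithms of (\ref{D}) and (\ref{roots}), we get
\begin{eqnarray}
\sum_jz_j&=&\frac{ac}{E}+\tr M-\frac uE\,w^Tw,\label{sum1}\\
\sum_jz_j^2&=&\frac{a^2c^2}{E^2}+\tr\Big(M-\frac uE\,ww^T\Big)^2+\frac{2a^2(1-u)}{E^2}\,w^Tw.
\end{eqnarray}
The substitution $u=\cos^2\vartheta$ gives the elementary integrals
\begin{equation}
\Big\langle\frac1E\Big\rangle_4=\frac{2}{\sqrt a(\sqrt a+\sqrt c)},\qquad \Big\langle\frac uE\Big\rangle_4=\frac{1}{(\sqrt a+\sqrt c)^2}.
\end{equation}
Their derivatives with respect to $a$ and $c$ yield
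\begin{equation}
\Big\langle\frac{1}{E^2}\Big\rangle_4=\frac{1}{a^{3/2}c^{1/2}},\quad
\Big\langle\frac{1-u}{E^2}\Big\rangle_4=\frac{2\sqrt a+\sqrt c}{a^{3/2}(\sqrt a+\sqrt c)^2},\quad
\Big\langle\frac{u^2}{E^2}\Big\rangle_4=\frac{1}{\sqrt c(\sqrt a+\sqrt c)^3}.
\end{equation}
Thus the complete one-loop divergence of the potential is determined by
\begin{eqnarray}
\Omega&=&2a^2+a^{1/2}c^{3/2}+\tr M^2\nonumber\\
&+&\frac{2\sqrt a\,(2\sqrt a+\sqrt c)\,w^Tw-2\,w^TMw}{(\sqrt a+\sqrt c)^2}+\frac{(w^Tw)^2}{\sqrt c\,(\sqrt a+\sqrt c)^3}.\label{Omega}
\end{eqnarray}
As a check, for $c=a$ and $w=0$ the braces in (\ref{main}) reduce to $3a^2[\ln(a/\mu^2)-5/6]+\tr F(M)$. This is the standard result for a Proca field and $N$ scalars.

\subsection{Closed form for one scalar field}

For $N=1$ there is a second way to evaluate (\ref{V1}), which is convenient near the vacuum and gives an independent check. For $c\neq a$ we define
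\begin{equation}
r=\frac ca,\qquad e=\frac{w^2}{c-a},\qquad m_1^2=M-e,\qquad m_2^2=c+e,\qquad \nu=e\,(M-a-e).
\end{equation}
Multiplying out, one verifies that
\begin{equation}
\frac Da=(k^2+m_1^2)(p^2+rq^2+m_2^2)-\nu .
\end{equation}
This has the form of the determinant of two mixed scalars with different light cones. Suppose that $m_1^2$ and $m_2^2$ are positive. This holds for sufficiently weak mixing, and for any mixing when the background is spacelike and $a$ is sufficiently small.

For $|\nu|<m_1^2m_2^2$ we expand $\frac12\ln D$ in powers of $\nu$. After introducing a Feynman parameter $t$ and rescaling $q$, the integral of the term of order $j\ge1$ is
\begin{equation}
-\frac{\nu^j\,\Gamma(2j-d/2)}{2(4\pi)^{d/2}\,j!\,(j-1)!}\int_0^1dt\,\frac{[t(1-t)]^{j-1}\,\Delta^{d/2-2j}}{\sqrt{1+(r-1)t}},\qquad \Delta=(1-t)m_1^2+tm_2^2.
\end{equation}
Only the term $j=1$ diverges. The others are summed at $d=4$ by means of
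\begin{equation}
\sum_{j\ge2}\frac{(2j-3)!}{j!\,(j-1)!}\,\zeta^{j-1}=\ln C-\frac{C-1}{2},\qquad C=\frac{2}{1+\sqrt{1-4\zeta}},
\end{equation}
with $\zeta=\nu t(1-t)/\Delta^2$ and $|\zeta|<1/4$. To verify this identity, note that both sides vanish at $\zeta=0$ and that $2\zeta\,d/d\zeta$ turns both into $C-1$, since $C$ is the generating function of the Catalan numbers. The result is
\begin{eqnarray}
V^{(1)}_{\rm ren}&=&\frac{1}{64\pi^2s}\Bigg\{2a^2\Big(\ln\frac{a}{\mu^2}-\frac12\Big)+F(m_1^2)+\frac{F(m_2^2)}{\sqrt r}\nonumber\\
&&\qquad\quad+\,\nu\int_0^1\frac{dt}{\sqrt{1+(r-1)t}}\Big[2\ln\frac{L}{\mu^2}+\frac{\Delta}{L}-1\Big]\Bigg\},\label{closed}
\end{eqnarray}
where
\begin{equation}
L=\frac12\Big[\Delta+\sqrt{\Delta^2-4\nu t(1-t)}\Big].
\end{equation}
Both (\ref{closed}) and the subtracted momentum integral are analytic in $\nu$ outside the half-line $\nu\ge m_1^2m_2^2$. In the domain (\ref{domain}) we have $m_1^2m_2^2-\nu=c\bar M>0$, so the restriction on $|\nu|$ can be dropped.

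In the variable $\tau=\sqrt{1+(r-1)t}$, one integration by parts removes the logarithm in (\ref{closed}). What remains is rational in $\tau$ and in the square root of a quartic polynomial, so the mixing term is an incomplete elliptic integral. For an $O(N)$ symmetric potential $U(|\Phi|)$ only the radial scalar mixes with the vector, and one adds $(N-1)F(U'/|\Phi|)$ inside the braces.

The pole found in this calculation is
\begin{equation}
\Omega=2a^2+m_1^4+\frac{m_2^4}{\sqrt r}+\frac{4\nu}{1+\sqrt r}.
\end{equation}
When the definitions are inserted, the denominators $c-a$ cancel and we recover (\ref{Omega}).

\subsection{The potential of the vector field}

Let the scalars be at a minimum of $U$. Then $w=0$ for every $B_\mu$, and $D=Q\det(k^2+M)$. A rescaling of $q$ in $\ln Q$ gives, for any $N$,
\begin{equation}
V^{(1)}_{\rm ren}=\frac{1}{64\pi^2s}\Big\{2a^2\Big(\ln\frac{a}{\mu^2}-\frac12\Big)+a^{1/2}c^{3/2}\Big(\ln\frac{c}{\mu^2}-\frac32\Big)+\tr F(M)\Big\}.\label{unmixed}
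\end{equation}

The last term is the scalar loop. It depends on the vector field only through
\begin{equation}
\frac1s=1-\frac12\,\xi Y+\frac58\,\xi^2Y^2-\xi^3Y^3+\ldots,
\end{equation}
so its whole effect is to add a constant to $V$ in (\ref{L}). After the replacement $\mu^2\to s\mu^2$ it agrees at first order in $\xi$ with \cite{NOPP}, where $-V^{(1)}$ is given in terms of $B_E^2=-Y$, up to the choice of subtraction constant. Since $1/s$ is monotonic for $\xi\neq0$, this term alone has no LV stationary point.

The first two terms are the vector loop. They form an anisotropic Proca determinant of the kind studied in \cite{Toms,RS}, now with the field-dependent masses (\ref{masses}). They do not vanish at $\xi=0$, where the model (\ref{hat}) has
\begin{equation}
a=\lambda(X_0-X),\qquad c=\lambda(X_0-3X).
\end{equation}

The same rescaling applies when $a$ and $c$ are both negative. The logarithms then acquire imaginary parts, while the contribution of $\ln Q$ to $\Omega$ is still $a^2(c/a)^{3/2}$. For $c/a<0$ this contribution is imaginary, which reflects the gradient instability.

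\subsection{The branch point at Lorentz-violating vacua}

Consider any stationary point $(Y_*,\Phi_*)$ of $W$ with $Y_*\neq0$. Stationarity in $\Phi$ means that $U_i=0$. Hence $w=0$ and $M$ is constant along the whole line $\Phi=\Phi_*$. On this line we put $\delta=Y-Y_*$ and assume that
\begin{equation}
W=W(Y_*,\Phi_*)+W_n\delta^n+O(\delta^{n+1}),\qquad W_n\ne0,\quad n\ge2.
\end{equation}
This is automatic if $V$ is analytic and $W$ is not constant on the line. From (\ref{masses}),
\begin{equation}
a=-2nW_n\delta^{n-1}\,[1+O(\delta)],\qquad \frac ca=\frac{2(n-1)s_*^2Y_*}{\delta}\,[1+O(\delta)].
\end{equation}
The ratio $c/a$ always has a simple pole, and it is negative on one side of the vacuum. On the other side, $Y_*\delta>0$, we find
\begin{equation}
\Omega=\tr M^2+2a^2+4n^2W_n^2\big[2(n-1)s_*^2|Y_*|\big]^{3/2}\,|\delta|^{\,2n-7/2}\,[1+O(\delta)].\label{branch}
\end{equation}

The first two terms are smooth. The third has a nonzero coefficient and a half-integer exponent for every $n$. Therefore \emph{the one-loop divergence of the potential cannot be cancelled by any counterterm that is smooth at the LV vacuum}. This holds for any $\xi$ and any number of scalars. A field renormalization, even a nonlinear one, does not help, since at this order it changes the potential by a smooth function. Neither does further matter minimally coupled to $g_{\mu\nu}$, whose vacuum energy is a constant divided by $s$. Moreover, $\mu\,\partial V^{(1)}_{\rm ren}/\partial\mu=-\Omega/(32\pi^2s)$. So if the non-analytic term is subtracted at one scale, it reappears at any other.

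For the Mexican hat, $n=2$ and the exponent is $1/2$, so the one-loop potential has in general an infinite slope at the vacuum. For the cubic potential of \cite{Zhu,Bailey}, with $U(\Phi_*)=0$, the exponent is $5/2$. In both cases the non-analytic term dominates the classical one as $\delta\to0$. It is subleading only for $n\ge4$.

This behavior is invisible in the vacuum Feynman rules of \cite{PJ2,NOPP}. The tadpole contains the integral
\begin{equation}
\frac{\partial}{\partial a}\int\frac{d^dk}{(2\pi)^d}\ln Q=\int\frac{d^dk}{(2\pi)^d}\,\frac{p^2+c}{cq^2+a(p^2+c)}.
\end{equation}
If one puts $a=0$ in the integrand, it becomes an axial gauge integral with the denominator $q^2\propto(B\cdot k)^2$. Such integrals are set to zero in those papers. For $a>0$, however, the integral is exactly proportional to $a^{-1/2}$, as the rescaling $q\to\sqrt a\,q$ shows. The vanishing graphs are therefore not Taylor coefficients of the effective potential.

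The effect is a stronger analogue of the Goldstone boson infrared problem of scalar theories \cite{Martin,EEK}, where the one-loop term is only $a^2\ln a$. For the model (\ref{hat}) at $\xi=0$, the classical slope is $|\partial W/\partial Y|=a/2$. The slope of (\ref{unmixed}) exceeds it when
\begin{equation}
\frac ac\lesssim\Big(\frac{\lambda}{64\pi^2}\Big|\ln\frac{c}{\mu^2}-\frac32\Big|\Big)^{2/3}.\label{layer}
\end{equation}
In this region the one-loop term is not a small correction to the field equation.

The mixing does not remove the singularity away from the minimum of $U$. Expanding (\ref{Omega}) at small $a$ and fixed $c>0$, we get
\begin{equation}
\Omega=\tr\bar M^2+\sqrt{\frac ac}\,\Big[\Big(c+\frac{w^Tw}{c}\Big)^2+\frac{4\,w^T\bar Mw}{c}\Big]+O(a).
\end{equation}
For a spacelike background $w$ is real, and the square bracket is at least $c^2$.

\subsection{The potential of the scalar field}

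We now turn to the model (\ref{hat}) and write $s_0^2=1+\xi X_0$. A scalar background displaces the stationary value of $X$. There are consequently two natural potentials for $\Phi$, depending on whether the vector field is held fixed or allowed to follow.

First, let us fix $X=X_0$, as in \cite{NOPP}. Eq.~(\ref{masses}) gives
\begin{equation}
a=\frac{\xi m^2\Phi^2}{s_0^2(3s_0^2-1)},\qquad c=c_0+O(\Phi^2),\qquad c_0=-\frac{8\lambda X_0s_0^4}{(3s_0^2-1)^2}.
\end{equation}
For $\xi>0$, $X_0=-b^2$ and small $\Phi\ne0$, the background lies in the domain (\ref{domain}). If only the vector field is integrated out, the exact answer is given by the first two terms of (\ref{unmixed}). The full answer is (\ref{closed}), in which $e$ and $\nu$ are of order $\Phi^2$. In both cases,
\begin{equation}
V^{(1)}_{\rm ren}={\rm const}+\frac{\sqrt\xi\,\lambda^{3/2}b^3\,m|\Phi|}{32\pi^2}\;s_0^4\Big(\frac{2}{3s_0^2-1}\Big)^{7/2}\Big(\ln\frac{c_0}{\mu^2}-\frac32\Big)+O(\Phi^2).\label{cusp}
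\end{equation}
The potential has a cusp at $\Phi=0$. Its field-dependent part vanishes at $\xi\to0$ for every $\mu$, but it begins at order $\sqrt\xi$ rather than $\xi^2$.

For the timelike vacuum chosen in \cite{NOPP}, $\xi>0$ and small $\Phi$ give $a>0>c$. The third mode of the vector determinant then has $\omega^2=a(1-p^2/|c|)$. The momenta $p^2>|c|$ make the potential complex. The real part of the zero-point energy of this mode is finite,
\begin{equation}
\frac{1}{2s_0}\int_{p^2<|c|}\frac{d^3p}{(2\pi)^3}\,\omega=\frac{a^{1/2}|c|^{3/2}}{64\pi s_0},
\end{equation}
and again starts with $\sqrt\xi\,|\Phi|$.

The origin of the singularity at $\xi\to0$ in \cite{NOPP} can now be identified. There the relation $(B\cdot\partial)(B\cdot A)=0$, which follows from the free field equations, was used inside the action. The resulting kinetic operator is not transverse, so its determinant is of eighth order in the momentum instead of sixth. The additional mode has a squared mass of order $\lambda/\xi$ and produces the singular terms. It is absent from (\ref{D}).

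Second, let $X$ satisfy its classical equation $a=0$ at each $\Phi$. For either sign of $c\neq0$, Eq.~(\ref{D}) becomes $D=cq^2\det(k^2+\bar M)$, and
\begin{equation}
V^{(1)}_{\rm ren}\big|_{a=0}=\frac{\tr F(\bar M)}{64\pi^2s}.\label{valley}
\end{equation}
For $c>0$ this is also the limit of (\ref{main}) at $a\to0^+$. Indeed, for $a\le c$ we have $a/E\le1$ and $cu/E\le1$. The coefficients of the polynomial $D/E$, and hence the $z_j$, are then bounded uniformly in $u$. For every $u>0$ this polynomial tends to $k^2\det(k^2+\bar M)$, so dominated convergence applies.

For the Mexican hat, the condition $a=0$ is the quadratic equation
\begin{equation}
\frac34\lambda\xi(X-X_0)^2+\lambda s_0^2(X-X_0)=\xi U.
\end{equation}
The root that reduces to $X_0$ at $U=0$ is
\begin{equation}
X-X_0=\frac{2s_0^2}{3\xi}(\rho-1),\qquad s^2=\frac{1+2\rho}{3}\,s_0^2,\qquad \rho=\sqrt{1+\frac{3\xi^2U}{\lambda s_0^4}}.
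\end{equation}
At $a=0$, Eq.~(\ref{masses}) shows that $\bar M_{ij}=s(W_{ij}-W_{Yi}W_{Yj}/W_{YY})$. This is $s$ times the Hessian of $W(Y(\Phi),\Phi)$, whose gradient is $U_i/s$. Hence $\bar M_{ij}=U_{ij}-U_iU_j\,d\ln s/dU$. For $U=m^2\Phi^2/2$, the sum of the classical and one-loop terms is the elementary function
\begin{equation}
V_{\rm eff}(\Phi)=\frac{2\lambda s_0^2\,s}{3\xi^2}(\rho-1)+\frac{F(\bar M)}{64\pi^2s},\qquad \bar M=m^2\,\frac{\rho^2+\rho+1}{\rho\,(1+2\rho)}.\label{Vphi}
\end{equation}
We have $m^2/2<\bar M\le m^2$, so this potential is real. It is regular at $\xi\to0$, and its one-loop part has the expansion
\begin{equation}
V^{(1)}_{\rm ren}=\frac{F(m^2)}{64\pi^2s_0}-\frac{\xi^2m^6\Phi^2}{512\pi^2\lambda s_0^5}\Big(10\ln\frac{m^2}{\mu^2}-11\Big)+O(\xi^4\Phi^4).
\end{equation}
The order $\xi^2$ stated in \cite{NOPP} is thus obtained when the vector field follows the scalar, although with a different dependence on $\Phi$.

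\section{Curved backgrounds}\label{curved}

The calculation extends to a curved external metric $h_{\mu\nu}$ that admits a covariantly constant non-null $B_\mu$. Such a space is locally the product of a line, directed along $B_\mu$, and a manifold $\Sigma$. We work in Euclidean signature and take $\Sigma$ closed. The background field strength vanishes and $Y$ is constant, so (\ref{L2}) keeps its form. By (\ref{g}), the scalar curvatures are related by $R(g)=sR(h)$. We take them to be positive on a sphere.

Let $\Delta_0$ and $\Delta_1$ be the Hodge Laplacians of $g$ on functions and one-forms on $\Sigma$. The co-closed part of $A_\perp$ decouples and has the kernel $\Delta_1+q^2+a$. For every eigenfunction with $\Delta_0f=p^2f$ and $p\ne0$, the modes $A_n\propto f$, $A_\perp\propto df/p$ and $\varphi_i\propto f$ have the kernel (\ref{K}). For $p=0$ the gradient mode is missing, and the determinant is $D/(q^2+a)$. Adding and subtracting the gradient modes in the trace over one-forms, we find the one-loop action per unit proper length of the line,
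\begin{equation}
\frac12\int\frac{dq}{2\pi}\Big[{\rm Tr}\ln(\Delta_1+q^2+a)-{\rm Tr}\ln(\Delta_0+q^2+a)+{\rm Tr}\ln D\big|_{p^2=\Delta_0}\Big].
\end{equation}

For curvature small compared with the squared masses, we use the standard heat kernel expansions \cite{Vass}
\begin{eqnarray}
{\rm Tr}\,e^{-t\Delta_0}&=&(4\pi t)^{-\frac{d-1}{2}}\int_\Sigma\Big[1+\frac t6R(g)+\ldots\Big],\nonumber\\
{\rm Tr}\,e^{-t\Delta_1}&=&(4\pi t)^{-\frac{d-1}{2}}\int_\Sigma\Big[d-1+\frac{d-7}{6}\,tR(g)+\ldots\Big].
\end{eqnarray}
The additional factor $t$ turns the flat trace into $1/4\pi$ times the flat trace in two fewer dimensions. The term of the potential linear in the curvature is therefore
\begin{equation}
V^{(1)}_R=\frac{\mu^{4-d}R(h)}{48\pi}\int\frac{d^{d-2}k}{(2\pi)^{d-2}}\Big[(d-8)\ln(k^2+a)+\ln D\Big].
\end{equation}
We evaluate it with the factorization (\ref{roots}). The radial integral of $\ln(k^2+z)$ is now $(z/4\pi)[1/\bar\epsilon+1-\ln(z/\mu^2)]$, and
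\begin{equation}
\langle f\rangle_{2-2\epsilon}=\langle f\rangle_2-\epsilon\langle f\ln(4-4u)\rangle_2+O(\epsilon^2).
\end{equation}
Using (\ref{sum1}) together with $\langle1/E\rangle_2=1/\sqrt{ac}$ and $\langle u/E\rangle_2=1/(c+\sqrt{ac})$, we arrive at
\begin{eqnarray}
V^{(1)}_R&=&\frac{R(h)}{192\pi^2}\Bigg\{\frac{1}{\bar\epsilon}\Big[\sqrt{ac}-4a+\tr M-\frac{w^Tw}{c+\sqrt{ac}}\Big]+a\Big(4\ln\frac{a}{\mu^2}-6\Big)\nonumber\\
&&\qquad\quad-\frac1\pi\int_0^1\frac{du}{\sqrt{u(1-u)}}\sum_{j=0}^Nz_j\Big[\ln\frac{4(1-u)z_j}{\mu^2}-1\Big]\Bigg\}.\label{VR}
\end{eqnarray}
For a Proca field ($s=1$, $c=a$, no scalars), the poles from (\ref{Omega}) and (\ref{VR}) add up to $-(3a^2+aR)/(64\pi^2\epsilon)$, in agreement with \cite{BV,Toms}. The term $\sqrt{ac}$ shows that the curvature counterterm also has a branch point at the LV vacuum.

\section{Summary and conclusions}\label{con}

We have obtained the one-loop effective potential of the metric-affine bumblebee model with $N$ scalars, for arbitrary potentials and to all orders in $\xi$. On a constant background the model reduces to a Proca field with two different masses, mixed with the scalars along one direction. Its determinant factorizes on each ray in momentum space. This leads to the potential (\ref{main}), the divergence (\ref{Omega}) and the curvature correction (\ref{VR}). For one scalar we also derived the elliptic representation (\ref{closed}).

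The scalar loop contributes to the vector potential only as a cosmological constant of the metric $g_{\mu\nu}$. The vector loop is present already at $\xi=0$, and its divergence behaves as $|Y-Y_*|^{2n-7/2}$ near an LV stationary point of order $n$. For this reason the effective potential cannot be renormalized there by smooth counterterms. The same branch point makes the scalar potential at fixed vector field start with $\sqrt\xi\,|\Phi|$. When the vector field follows its classical equation, the scalar potential is the regular function (\ref{Vphi}).

These results have some limitations. The metric $h_{\mu\nu}$ was treated as external, so graviton loops are not included. The finite parts refer to the minimal subtraction of a non-polynomial pole. The branch point concerns the usual effective potential, defined with sources linear in $B_\mu$ and $\Phi_i$, and we draw no conclusion from it about scattering amplitudes. Finally, one loop is not sufficient to locate the quantum vacuum inside the region (\ref{layer}). This would require a resummation of the soft longitudinal mode, possibly along the lines of \cite{Martin,EEK}, and we leave it as an open problem.

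\end{document}
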